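\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}_{g,\Gamma}}
\newcommand{\bA}{\overline{\mathcal A}_{g,\Gamma}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\partial\overline{\partial}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Volume forms and boundary intersections]{Volume Forms and Boundary Intersections on Toroidal Compactifications of Siegel Varieties: a Short Proof}
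\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Yau and Zhang on the invariant volume form and the logarithmic canonical bundle of a smooth toroidal compactification of a Siegel variety. We observe that the inverse of the imaginary part of the period matrix is continuous on a whole toroidal chart. From this one matrix computation we obtain the global volume form formula, the restrictions of the K\"ahler--Einstein form to all boundary strata, and the integral formulas and vanishing of intersection numbers. We also show that one supplementary assertion of Yau and Zhang, about repeated boundary divisors, fails as stated, and we prove a corrected version.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

In all that follows $g\geq 2$ and $N=g(g+1)/2$.

A Siegel variety $\sA=\Gamma\backslash\mathfrak H_g$ with $\Gamma$ neat carries an invariant K\"ahler--Einstein metric, with volume form $\Phi$. Ash, Mumford, Rapoport and Tai attach to every regular admissible family of cone decompositions a smooth compactification $\bA$ (cf.\ \cite{AMRT}). Yau and Zhang \cite{YZ} describe how $\Phi$ and its curvature degenerate along the boundary $D_\infty$. Our aim is to prove their main theorem directly from the definition of the toroidal charts.

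That theorem has two halves. Assume that $D_\infty$ is simple normal crossing. Let $\sigma$ be a top-dimensional cone, and let $s_1,\dots,s_N$ define the boundary divisors belonging to its edges. The first half is the formula
\begin{equation}\label{global}
\Phi=\frac{2^{g(g-1)/2}\vol(\sigma)^2\,d\mathcal V}
{\big(\prod_{j=1}^N\|s_j\|^2\big)\,F_\sigma^{g+1}(\log\|s_1\|,\dots,\log\|s_N\|)},
\end{equation}
where $d\mathcal V$ is a continuous volume form on a partial compactification, and $F_\sigma$ is an integral homogeneous polynomial of degree $g$ satisfying a real Monge--Amp\`ere equation (\cite[Theorem 3.2]{YZ}; Theorem \ref{volume} below).

The second half concerns $L=K_{\bA}+D_\infty$ and $\omega=\frac{\ii}{2\pi}\ddb\log\Phi$. The form $\omega$ has a limit $\Res_{D_l}\omega$ on each boundary component $D_l$. This limit is a closed positive current of Poincar\'e growth, and
\begin{equation}\label{first}
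L^{N-d}\cdot D_1\cdots D_d=\int_{D_l}\Res_{D_l}(\omega^{N-d})\wedge\bigwedge_{j\neq l}c_1([D_j],\|\cdot\|)
\end{equation}
for $1\leq l\leq d\leq N-1$. If the $D_j$ are distinct and meet, then
\begin{equation}\label{iterated}
L^{N-d}\cdot D_1\cdots D_d=\int_{D_1\cap\dots\cap D_d}\Res_{D_1\cap\dots\cap D_d}\cdots\Res_{D_1}(\omega^{N-d}).
\end{equation}
The number \eqref{iterated} is zero for $d\geq g-1$, and $L$ is not ample (\cite[Proposition 4.2, Theorems 4.7, 4.13, 4.15]{YZ}; Proposition \ref{restriction} and Theorem \ref{intersection} below).

We prove all of these statements. In \eqref{global} we allow arbitrary smooth metrics with $\|s_j\|<1$, and we find that the integrand of \eqref{iterated} vanishes identically for every $d$ with $1\le d\le N-1$. The body of \cite{YZ} also asserts the vanishing when divisors are repeated. That assertion is false as stated (Example \ref{counter}). It becomes true when the number of divisors is replaced by the rank of their cone (Theorem \ref{intersection}(3)). The results of \cite{YZ} on mixed Hodge structures and on the criterion for normal crossings are separate matters, which we neither use nor treat.

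The proof in \cite{YZ} takes Mumford's theorem on good metrics \cite{Mum} as input. It then expands $\omega^{N-d}$ in minors, evaluates integrals over tubes case by case, and proceeds by recursion. The second half can also be approached through general theory. Green, Griffiths, Laza and Robles \cite[\S1.2]{GGLR} restrict the Chern forms of Hodge bundles to boundary strata, by elaborating the estimates of Cattani--Kaplan--Schmid \cite{CKS} and Koll\'ar \cite{Kol}. The numerical vanishing, in the range we obtain, is a well-known consequence of the projective embedding of the Satake compactification (cf.\ \cite[Lemma 2.1]{EGH}).

Our proof uses none of these results. Put $Y=2\pi\operatorname{Im}\tau$. In logarithmic coordinates the coefficients of $\omega$ are quadratic in $Y^{-1}$, and one block inversion shows that $Y^{-1}$ is continuous up to the boundary, corners included (Lemma \ref{key}). Restriction to a stratum is therefore evaluation of continuous functions, and no recursion is needed. The integral formulas follow by dominated convergence, and the vanishing by counting the rank of a Hermitian form.

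Several ingredients are borrowed. The local expression for $\Phi$ is due to Wang \cite{Wang}. The Hessian determinant in Section 2 is the classical computation of the invariant volume element (cf.\ \cite{Sie}). Block decompositions and Schur complements are standard tools for degenerating period matrices (cf.\ \cite{dJ}, \cite{BHJ}). The cut-off argument in Section 3 is a variant of \cite[Theorem 1.4]{Mum} in the manner of Gaffney \cite{Gaf}. We prove what we need of each.

\medskip
\noindent{\bf Notation.} Statement numbers in \cite{YZ} refer to the arXiv version, with the introduction counted as Section 0. We write $N_k=k(k+1)/2$, so that $N=N_g$.

The group $\Gamma\subset\Sp(g,\Z)$ is neat and of finite index. The compact complex manifold $\bA$ is the toroidal compactification defined by a regular $\Gamma$-admissible family, and $D_\infty=\bA\setminus\sA$ is assumed to be simple normal crossing. We do not assume projectivity. The invariant volume form is
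$$
\Phi=\Big(\frac{\ii}{2}\Big)^N\,\frac{2^{g(g-1)/2}\bigwedge_{a\leq b}d\tau_{ab}\wedge d\overline{\tau}_{ab}}{(\det\operatorname{Im}\tau)^{g+1}}.
$$
For each component $D_j$ of $D_\infty$ we fix a section $s_j$ of $[D_j]$ defining it, and any smooth Hermitian metric with $\|s_j\|<1$. Every smooth metric satisfies this after multiplication by a constant, which does not change its Chern form.

A \textbf{stratum} is a nonempty intersection $Z=D_1\cap\dots\cap D_d$ of distinct components. It is a compact manifold, possibly disconnected. The other components cut out a normal crossing divisor $Z_\infty$ on $Z$, and we put $Z^*=Z\setminus Z_\infty$.

\section{Toroidal charts and the period matrix near the boundary}

\subsection{Charts attached to top-dimensional cones}
We recall the construction of $\bA$ (cf.\ \cite[Chap.\ III]{AMRT}, \cite{Nam}). Let $\sigma$ be a top-dimensional cone at a minimal cusp, and move this cusp to the standard one by an element of $\Sp(g,\Z)$. Then $\sigma$ is generated by positive semi-definite matrices $E_1,\dots,E_N\in\Sym_g(\Z)$, which form a basis of the lattice of translations $\tau\mapsto\tau+E$ in $\Gamma$. Put
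$$
\tau=\frac{1}{2\pi\ii}\sum_{j=1}^N(\log w_j)E_j,\qquad x_j=-\log|w_j|,\qquad Y=2\pi\operatorname{Im}\tau=\sum_{j=1}^Nx_jE_j .
$$
The quotient of $\mathfrak H_g$ by the translations is $\Delta_\sigma^*=\{w\in(\C^*)^N\mid Y>0\}$. Let $\Delta_\sigma$ be the interior of its closure in $\C^N$. Then $\Delta_\sigma\cap(\C^*)^N=\Delta^*_\sigma$, and $\Delta_\sigma$ contains the open unit polydisc. We need only the following property of the construction.

\begin{quote}
The map $\Delta^*_\sigma\to\sA$ extends to a local biholomorphism $\Delta_\sigma\to\bA$, under which $D_\infty$ pulls back to $\{w_1\cdots w_N=0\}$. The images of these maps cover $\bA$.
\end{quote}

These maps are not injective, and we use the $w_j$ only as local coordinates. Since the components of $D_\infty$ are smooth, the $N$ branches at the origin of $\Delta_\sigma$ lie on $N$ distinct components. These are the divisors belonging to the edges of $\sigma$.

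For $q\in\Delta_\sigma$ define
$$
I=\{i\mid w_i(q)=0\},\qquad V=\bigcap_{i\in I}\ker E_i\subset\R^g,\qquad r(q)=g-\dim V .
$$
By semi-positivity, $V$ is the kernel of $E_I=\sum_{i\in I}E_i$. We call $r(q)=\rank E_I$ the \textbf{rank} of $q$. A small loop turning once around each branch of $D_\infty$ at $q$ has monodromy conjugate to $\left(\begin{smallmatrix}1&E_I\\0&1\end{smallmatrix}\right)$. So the rank depends only on the image of $q$ in $\bA$. It is locally constant on every $Z^*$.

A subscript $V$ denotes the restriction of a quadratic form to $V$. Note that $Y_V=\sum_{j\notin I}x_jE_{j,V}$ is smooth near $q$.

\subsection{Continuity of the inverse matrix}
On $\Delta_\sigma^*$ put
\begin{equation}\label{coefficients}
\begin{aligned}
a_j&=\frac{\partial\log\det Y}{\partial x_j}=\Tr(Y^{-1}E_j),\\
a_{jl}&=-\frac{\partial^2\log\det Y}{\partial x_j\partial x_l}=\Tr(Y^{-1}E_jY^{-1}E_l).
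\end{aligned}
\end{equation}

\begin{lemma}\label{key}
Let $q\in\Delta_\sigma$, with $I$ and $V$ as above.
\begin{enumerate}
\item We have $Y_V(q)>0$, and $Y^{-1}$ tends to $0\oplus Y_V(q)^{-1}$ on $V^\perp\oplus V$ as $w\to q$ in $\Delta_\sigma^*$. Hence $Y^{-1}$, $a_j$ and $a_{jl}$ extend continuously to $\Delta_\sigma$.
\item We have $0\leq a_{jl}\leq a_ja_l$. Near $q$ we have $0\leq a_i\leq C/x_i$ for $i\in I$, with a constant $C$.
\item If $I=\{i\}$, then $x_i^{-r(q)}\det Y$ has a finite positive limit at $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a closed polydisc in $\Delta_\sigma$ centred at $q$, of radius $e^{-t}<1$, on which $w_j\neq0$ for $j\notin I$. The part where $|w_i|=e^{-t}$ for all $i\in I$ is a compact subset of $\Delta^*_\sigma$, so there $Y\geq c\,\mathrm{Id}$ with $c>0$. Increasing the $x_i$ from $t$ adds $\sum_{i\in I}(x_i-t)E_i$ to $Y$. Thus
\begin{equation}\label{lower}
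Y\geq c\,\mathrm{Id}+\tfrac12\sum_{i\in I}x_iE_i\qquad\text{near }q .
\end{equation}
In particular $Y_V(q)>0$. With respect to $V^\perp\oplus V$ write
$$
Y=\begin{pmatrix}P&B\\{}^tB&Y_V\end{pmatrix},\qquad S=Y_V-{}^tBP^{-1}B .
$$
The block $B$ does not involve the $x_i$ with $i\in I$, so it is bounded. Since $E_I$ is positive definite on $V^\perp$, \eqref{lower} gives $P^{-1}\to0$. Therefore $S\to Y_V(q)$, and
$$
Y^{-1}=\begin{pmatrix}1&-P^{-1}B\\0&1\end{pmatrix}
\begin{pmatrix}P^{-1}&0\\0&S^{-1}\end{pmatrix}
\begin{pmatrix}1&0\\-{}^tBP^{-1}&1\end{pmatrix}
\longrightarrow\begin{pmatrix}0&0\\0&Y_V(q)^{-1}\end{pmatrix}.
$$
A function on a dense subset which has a limit at every point extends continuously. This proves (1).

The matrices $M_j=Y^{-1/2}E_jY^{-1/2}$ are positive semi-definite, so $a_j=\Tr M_j\geq0$ and $0\leq\Tr(M_jM_l)\leq\Tr M_j\Tr M_l$. Taking the trace of \eqref{lower} against $Y^{-1}$ gives $g\geq x_ia_i/2$. This proves (2) on $\Delta^*_\sigma$, and on the boundary by continuity.

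For (3), use $\det Y=\det P\det S$ and $P/x_i\to E_i|_{V^\perp}$.
\end{proof}

\section{Global volume forms and the real Monge--Amp\`ere equation}

Let $\vol(\sigma)$ be the absolute value of the determinant of $E_1,\dots,E_N$ in the standard basis of $\Sym_g(\Z)$. Put
$$
c_\sigma=2^{g(g-1)/2}\vol(\sigma)^2,\qquad F_\sigma(x)=\det\Big(\sum_jx_jE_j\Big)\in\Z[x_1,\dots,x_N].
$$
The polynomial $F_\sigma$ is homogeneous of degree $g$, and it depends only on $\Gamma$, $\sigma$ and the order of the edges. Substitute the expression for $\tau$ in $\Phi$. The powers of $2\pi$ cancel because $2N=g(g+1)$, and we get (cf.\ \cite{Wang})
\begin{equation}\label{local}
\Phi=\frac{c_\sigma}{(\det Y)^{g+1}}\bigwedge_{j=1}^N\frac{\ii}{2}\,\frac{dw_j\wedge d\overline w_j}{|w_j|^2}\qquad\text{on }\Delta_\sigma^* .
\end{equation}

\begin{theorem}\label{volume}
Let $\sigma$ be a top-dimensional cone, and let $D_1,\dots,D_N$ be the divisors belonging to its edges.
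\begin{enumerate}
\item Formula \eqref{global} holds on $\sA$, with a continuous positive volume form $d\mathcal V$ on the partial compactification
$$\mathcal U_\sigma=\sA\cup D_1^*\cup\dots\cup D_N^*.$$
\item The polynomial $F=F_\sigma$ satisfies
$$
\det\Big(F\frac{\partial^2F}{\partial x_j\partial x_l}-\frac{\partial F}{\partial x_j}\frac{\partial F}{\partial x_l}\Big)_{j,l}=(-1)^Nc_\sigma F^{(g+1)(g-1)} .
$$
On the positive and on the negative open orthant, $H=-\log|F|$ has positive definite Hessian and solves
$$
\det\Big(\frac{\partial^2H}{\partial x_j\partial x_l}\Big)_{j,l}=c_\sigma\,e^{(g+1)H}.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $t_j=-\log\|s_j\|>0$ and $Y'=\sum_jt_jE_j$. Then $Y'>0$ on $\sA$. As $g(g+1)$ is even, the factor $F_\sigma^{g+1}$ in \eqref{global} equals $(\det Y')^{g+1}$. So \eqref{global} defines a smooth positive volume form $d\mathcal V$ on $\sA$. We must show that it has a positive limit at each $q\in D_i^*$, $1\leq i\leq N$.

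Take any chart at $q$, possibly attached to another cone. Let $Y$ be its matrix, $w$ the coordinate defining $D_i$, and $x=-\log|w|$. By \eqref{local}, near $q$ the form $d\mathcal V$ is a smooth positive volume form multiplied by $(\det Y'/\det Y)^{g+1}$. By Lemma \ref{key}(3), $x^{-r(q)}\det Y$ has a positive limit at $q$.

Now $Y'$ is the matrix of the chart $\Delta_\sigma$ evaluated at $(\|s_1\|,\dots,\|s_N\|)$. This point tends to a point of the unit polydisc at which only the $i$-th coordinate vanishes. By the same lemma, $t_i^{-\rank E_i}\det Y'$ has a positive limit at $q$. Finally $t_i/x\to1$, and $r(q)=\rank E_i$ because the rank is constant on the connected set $D_i^*$. So $\det Y'/\det Y$ has a positive limit.

(2) Where $Y=\sum x_jE_j$ is positive definite, the Hessian of $H$ is $(a_{jl})$. This is the Gram matrix of the basis $Y^{-1/2}E_jY^{-1/2}$ of $\Sym_g(\R)$ for the inner product $\Tr(MM')$, so it is positive definite. The standard basis has Gram determinant $2^{g(g-1)/2}$, so the basis $E_j$ has Gram determinant $c_\sigma$. If $Y$ has eigenvalues $\lambda_a$, then $M\mapsto Y^{-1/2}MY^{-1/2}$ has determinant $\prod_{a\leq b}(\lambda_a\lambda_b)^{-1/2}=F^{-(g+1)/2}$. Hence
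$$\det(a_{jl})=c_\sigma F^{-(g+1)}.$$
This is the equation for $H$ on the positive orthant, and $H(-x)=H(x)$ gives it on the negative one. The matrix in the polynomial identity is $-F^2(a_{jl})$, and $2N-(g+1)=(g+1)(g-1)$. So that identity holds on an open set, and hence everywhere.
\end{proof}

\begin{remark}
The proof of the polynomial identity applies to every basis of $\Sym_g(\R)$, and does not use the assumption on $D_\infty$. The identity therefore holds identically in the entries of the $E_j$. So the variety $\mathfrak Q_g$ which it defines in \cite{YZ} is the space of all unordered bases of $\Sym_g(\C)$. The injection of the top-dimensional cones into $\mathfrak Q_g(\Z)$ in \cite[Theorem 3.8]{YZ} follows, since a cone is determined by its generators.
\end{remark}

\section{The logarithmic canonical bundle along boundary strata}

\subsection{Restrictions of the K\"ahler--Einstein form}
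Fix a smooth metric $h_0$ on $L$, with Chern form $\theta$. Let $h$ be the metric on $L|_{\sA}$ induced by $\Phi$, and define a global $1$-form on $\sA$ by $\beta=\frac{\ii}{2\pi}\partial\log(h/h_0)$. In a chart, $e=\bigwedge_jdw_j/w_j$ is a frame of $L$. By \eqref{local}, its squared norm $h(e)$ is a constant multiple of $(\det Y)^{g+1}$. Thus
\begin{equation}\label{forms}
\begin{aligned}
\omega&=-\frac{\ii}{2\pi}\ddb\log(\det Y)^{g+1}=\frac{(g+1)\ii}{8\pi}\sum_{j,l}a_{jl}\frac{dw_j}{w_j}\wedge\frac{d\overline w_l}{\overline w_l},\\
\beta&=\frac{\ii}{2\pi}\partial\log\frac{(\det Y)^{g+1}}{h_0(e)}=-\frac{\ii}{2\pi}\Big(\frac{g+1}{2}\sum_ja_j\frac{dw_j}{w_j}+\partial\log h_0(e)\Big).
\end{aligned}
\end{equation}

By Lemma \ref{key}(1), both forms extend to continuous sections, over all of $\bA$, of the exterior algebra on $\Omega^1(\log D_\infty)$ and its conjugate. Let $Z$ be a stratum, given locally by $w_i=0$ for $i\in I$. By Lemma \ref{key}(2), the coefficient of every term containing $dw_i/w_i$ or its conjugate, with $i\in I$, vanishes on $Z$. The kernel of the residue maps on $\Omega^1(\log D_\infty)|_{Z^*}$ is canonically $\Omega^1_{Z^*}$. So the values of $\omega$ and $\beta$ along $Z^*$ are forms on $Z^*$, independent of the chart. We denote them by $\omega_Z=\Res_Z\omega$ and $\beta_Z$.

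In coordinates, $\Res_Z\omega$ is the limit of the restrictions of $\omega$ to the slices $\{w_i=\varepsilon_i,\ i\in I\}$ as the $\varepsilon_i$ tend to $0$. For a divisor this is the restriction used in \cite{YZ}. Since we are only evaluating continuous coefficients, we have
\begin{equation}\label{order}
\Res_{D_1\cap\dots\cap D_d}\cdots\Res_{D_1\cap D_2}\Res_{D_1}(\omega^p)=\omega_Z^p
\end{equation}
for $Z=D_1\cap\dots\cap D_d$, in whatever order the divisors are taken.

Recall that a form on $Z^*$ has \textbf{Poincar\'e growth} if, near each point of $Z$, its coefficients are bounded in the following coframe and its conjugate: $dw_j/(w_jx_j)$ for the branches $\{w_j=0\}$ of $Z_\infty$ through the point, and $dw_j$ for the other coordinates on $Z$ (cf.\ \cite{Mum}). Such forms are closed under products. Their coefficients are integrable, because $\int_0^{1/2}dt/(t\log^2t)<\infty$.

\begin{proposition}\label{restriction}
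Let $Z$ be a stratum and $p\geq1$.
\begin{enumerate}
\item The form $\omega_Z$ is smooth, closed and semi-positive on $Z^*$, and has Poincar\'e growth. Its rank at $q\in Z^*$ is $N_{g-r(q)}$.
\item The form $\omega_Z^p$ defines a closed positive current on $Z$. For every smooth closed form $\eta$ on $Z$ of complementary degree,
$$\int_{Z^*}\omega_Z^p\wedge\eta=\int_Z\theta^p\wedge\eta .$$
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Along $Z^*$ the extension of $Y^{-1}$ equals $0\oplus Y_V^{-1}$. So there $a_j$ and $a_{jl}$ are given by \eqref{coefficients} with $Y_V$, $E_{j,V}$ in place of $Y$, $E_j$. This means that
$$
\omega_Z=-\frac{\ii}{2\pi}\ddb\log(\det Y_V)^{g+1},\qquad
\beta_Z=\frac{\ii}{2\pi}\partial\log\frac{(\det Y_V)^{g+1}}{h_0(e)} .
$$
Hence both forms are smooth on $Z^*$, and $\omega_Z=\theta|_Z+d\beta_Z$ is closed. Both have Poincar\'e growth, by \eqref{forms} and Lemma \ref{key}(2) applied at the points of $Z_\infty$.

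The number $\sum_{j,l\notin I}a_{jl}\xi_j\overline\xi_l$ is the squared Hilbert--Schmidt norm of
$$Y_V^{-1/2}\Big(\sum_{j\notin I}\xi_jE_{j,V}\Big)Y_V^{-1/2}.$$
The $E_{j,V}$ with $j\notin I$ span the quadratic forms on $V$, since all the $E_j$ span $\Sym_g(\R)$ and $E_{i,V}=0$ for $i\in I$. So $\omega_Z$ is semi-positive of rank $N_{\dim V}$.

(2) Put $\rho=\sum_j\log(-\log\|s_j\|)$, summed over the components of $D_\infty$ other than those defining $Z$. Then $\rho\to+\infty$ along $Z_\infty$, and $d\rho$ has Poincar\'e growth on $Z^*$. Choose a smooth function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The forms
$$
\theta_n=\theta+d\big(\chi(\rho-n)\beta_Z\big)=\theta+\chi(\rho-n)(\omega_Z-\theta)+\chi'(\rho-n)\,d\rho\wedge\beta_Z
$$
are smooth on all of $Z$, closed, and cohomologous to $\theta$. They have Poincar\'e growth uniformly in $n$, and they converge to $\omega_Z$ pointwise on $Z^*$. By dominated convergence,
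$$\int_Z\theta_n^p\wedge\eta\longrightarrow\int_{Z^*}\omega_Z^p\wedge\eta$$
for every smooth $\eta$. Thus $\omega_Z^p$ is a limit of closed currents, so it is closed. It is positive by (1). If $\eta$ is closed, the left side equals $\int_Z\theta^p\wedge\eta$ for every $n$.
\end{proof}

\subsection{Intersection numbers and non-ampleness}

\begin{theorem}\label{intersection}
Let $1\leq d\leq N-1$, and let $D_1,\dots,D_d$ be irreducible components of $D_\infty$.
\begin{enumerate}
\item Formula \eqref{first} holds for each $l$, whether or not the $D_j$ are distinct.
\item Suppose that the $D_j$ are distinct and $Z=\bigcap_jD_j\neq\emptyset$. Then \eqref{iterated} holds, and its integrand is identically zero. In particular
$$L^{N-d}\cdot D_1\cdots D_d=0 .$$
\item In the situation of (2), let $r$ be the least rank of a point of $Z^*$. Then $d\leq N_r$. If $i_1,\dots,i_d\geq1$ and $p=N-\sum_ji_j>N_{g-r}$, then
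$$L^p\cdot D_1^{i_1}\cdots D_d^{i_d}=0 .$$
This applies when $r\geq g-1$ and $p\geq2$, and when $r=g$ and $p\geq1$. We have $r=g$ as soon as one $D_j$ belongs to a positive definite edge.
\item The divisor $L$ is not ample.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Proposition \ref{restriction}(2) to $Z=D_l$ and $\eta=\bigwedge_{j\neq l}c_1([D_j],\|\cdot\|)$.

Now let the $D_j$ be distinct. They meet transversally, so the same proposition gives
$$
L^p\cdot D_1^{i_1}\cdots D_d^{i_d}=\int_{Z^*}\omega_Z^p\wedge\bigwedge_jc_1([D_j],\|\cdot\|)^{i_j-1}.
$$
When all $i_j=1$ this is \eqref{iterated}, by \eqref{order}. By Proposition \ref{restriction}(1), $\omega_Z^p=0$ for $p>N_{g-r}$. At a point of $Z^*$ of rank $r$, the $d$ matrices $E_i$ with $i\in I$ are linearly independent quadratic forms on the $r$-dimensional space $\R^g/V$. Hence $d\leq N_r$. If one of these matrices is definite, then $V=0$. This proves (3).

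In particular $r\geq1$. If $r<g$, then
$$N-d\geq N-N_r=N_{g-r}+r(g-r)>N_{g-r}.$$
If $r=g$, then $N-d>0=N_{g-r}$. So $\omega_Z^{N-d}=0$ in both cases, which proves (2). Taking $d=1$ gives $L^{N-1}\cdot D_1=0$, which proves (4).
\end{proof}

\subsection{Repeated boundary divisors}
The proof of the main theorem is complete. It remains to explain why Theorem \ref{intersection}(3) is stated in terms of $r$.

In \cite[Theorem 4.15(1)]{YZ}, the number $L^p\cdot D_1^{i_1}\cdots D_d^{i_d}$ is said to vanish if $d\geq g-1$ and $p\geq2$, or if $d\geq g$ and $p=1$. The recursion used there needs each restriction to lower the degree of the local volume polynomial. But $\det Y_V$ has degree $g-r$, and $r$ can be smaller than $d$. We now show that the assertion itself fails, and that the bound in Theorem \ref{intersection}(3) is sharp.

\begin{proposition}\label{sharp}
Suppose that some divisor $M=bL-\sum_jm_jD_j$ is ample, where the sum runs over the components of $D_\infty$. Let $1\leq r\leq g-1$, $d=N_r$ and $p=N_{g-r}$. Then there are distinct components $D_1,\dots,D_d$ with nonempty intersection, and integers $i_j\geq1$ with $\sum_ji_j=N-p$, such that
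$$L^p\cdot D_1^{i_1}\cdots D_d^{i_d}\neq0 .$$
\end{proposition}

\begin{proof}
The matrices supported in the upper left $r\times r$ block meet each cone of the decomposition in a face. These countably many faces cover the positive definite $r\times r$ matrices, so one of them has dimension $N_r$. It is a face of a top-dimensional cone. Let $D_1,\dots,D_d$ belong to its edges, and let $Z$ be their intersection. Then $Z^*$ contains a point of rank $r$. It contains no point of smaller rank, because $d=N_r$.

Put $m=N-d-p=r(g-r)$, and choose a K\"ahler form $\kappa$ in $c_1(M)$. By Proposition \ref{restriction},
$$L^p\cdot M^m\cdot D_1\cdots D_d=\int_{Z^*}\omega_Z^p\wedge\kappa^m>0 .$$
Expand $M^m$. A term containing $L$ contributes zero by Theorem \ref{intersection}(3). So does a term containing a component other than $D_1,\dots,D_d$, since $d+1$ distinct components can meet only in points of rank greater than $r$. Hence some monomial in $D_1,\dots,D_d$ contributes a nonzero number.
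\end{proof}

\begin{example}\label{counter}
Take a projective regular $\GL(g,\Z)$-admissible decomposition (cf.\ \cite[Chap.\ IV, \S2]{FC}). Let $\Gamma$ be the principal congruence subgroup of level $n\geq3$. There are finitely many orbits of cones. So for large $n$ the primitive generators in $\Sym_g(\Z)$ of each cone are pairwise incongruent modulo $n$. The corresponding monodromies are then not conjugate in $\Gamma$. Thus the branches of $D_\infty$ at any point lie on distinct components, and $D_\infty$ is simple normal crossing.

By Tai's theorem, $\bA$ is the normalized blow-up of the Satake compactification along a subscheme supported in the boundary (\cite[Chap.\ IV, \S2]{AMRT}, \cite[Chap.\ V, \S5]{FC}). By \cite[Proposition 3.4]{Mum}, $L$ is the pull-back of an ample line bundle on the Satake compactification. So an ample divisor $M$ as in Proposition \ref{sharp} exists. These two results are used only in this example.

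Proposition \ref{sharp} now gives nonzero intersection numbers in the following cases:
\begin{itemize}
\item $g\geq3$ and $r=g-1$, where $d=g(g-1)/2\geq g$ and $p=1$;
\item $g\geq4$ and $r=g-2$, where $d=(g-1)(g-2)/2\geq g-1$ and $p=3$.
\end{itemize}
Both contradict \cite[Theorem 4.15(1)]{YZ} as stated. For $g=2$ and $r=1$ we get $L\cdot D_1^2\neq0$, so the vanishing for $g=2$ in \cite[Theorem 4.13]{YZ} must also be read for distinct divisors. With all exponents equal to one, which is the form announced in the introduction of \cite{YZ}, these vanishing statements are contained in Theorem \ref{intersection}(2).
\end{example}

\end{document}
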